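# Biased Range Counting with the Optimal Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely a data structure of a given size can approach the best comparison tree for $k$-sided orthogonal range counting among $n$ points in the plane, for $k\in\{2,3,4\}$. With $O(s)$ space, $n\le s\le n^k$, the optimal leading factor in the number of comparisons is $k\log n/\log s$. For linear space it is $k$. This factor is attained by a self-adjusting structure that is told nothing about the queries in advance, on every query sequence, with running time within a constant factor of optimal. The matching lower bound holds even when the query distribution is known.

## 1 Introduction

Fix a set $S$ of $n$ points in $\mathbb R^2$ and $k\in\{2,3,4\}$ distinct functions $\pi_1,\dots,\pi_k$ from among $x,-x,y,-y$. A vector $q\in\mathbb R^k$ describes the *$k$-sided range*
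$$R(q)=\{p\in\mathbb R^2:\pi_i(p)\le q_i\text{ for all }i\}.$$
A *query* is a vector $q$ with $R(q)\neq\emptyset$, and its answer is $|R(q)\cap S|$. For a query distribution $D$ and a comparison tree $T^*$ that answers queries, $\mu_D(T^*)$ is the expected number of comparisons made by $T^*$. This tree may be very large, and it may be tailored to $D$. We ask how much must be lost by a structure that is small and has to learn its queries as they arrive.

### 1.1 Previous Work

The biased range trees of Dujmović, Howat and Morin [13] answer 2-sided queries in $O(\mu_D(T^*))$ expected time, using $O(n\log n)$ space and preprocessing. Their open problems include 3- and 4-sided queries, a self-adapting version, and the constants in the number of comparisons.

Afshani, Barbay and Chan [2] obtained optimality up to a constant factor for 4-sided queries in $O(n)$ space. The odds-on trees of Bose et al. [8] also handle 4-sided queries. They need only samples from $D$, so they can be trained on the first few queries when the queries are independent and identically distributed. Both frameworks apply to many other problems, and to stronger kinds of decision tree. Neither determines the constant, and neither gives a self-adjusting structure for arbitrary query sequences.

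More is known for planar point location. Adamy and Seidel [1] achieved leading constant 1 in the worst case. Arya, Malamatos, Mount and Wong [4] achieved $H+O(\sqrt H+1)$ expected comparisons in linear space, where $H$ is the entropy and cells have bounded complexity. Iacono and Mulzer [15] and Cheng and Lau [11] gave self-adjusting structures that are optimal up to a constant factor. In one dimension, online learning brings this factor down to $1+\epsilon$ [7, 16].

### 1.2 New Results

For $n\le s\le n^k$ put
$$\rho=\frac{k\log n}{\log s},$$
and let $\mu$ be the average cost of any comparison tree on the queries at hand.

1. A randomized self-adjusting structure of size $O(s)$ makes $\rho\mu+O(\mu^{3/4})$ comparisons and spends $O(\mu)$ time per query, amortized and in expectation, on every query sequence (Theorem 1). With $s=n$, the total time for $m$ queries is $O(n\log n+m\mu)$. This is the bound requested in [13, Open Problem 2], with no distributional assumption.
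2. When $D$ is known, the same per-query bounds are attained by a static structure with a deterministic $O(n\log n+s)$ time construction (Theorem 2).
3. No structure of size $O(s)$ improves on the factor $\rho$ (Theorem 3). In particular, the leading constant 1 that is available for point location in linear space requires $n^{k-o(1)}$ space here.
4. In the setting of [13], $2\mu+16$ expected comparisons suffice in $O(n)$ space (Theorem 4). By Theorem 3, $2\mu-O(\log\log n)$ can be necessary.

The sharp constants concern comparisons that involve the query. All other work is bounded up to a constant factor.

Section 2 fixes the model. Section 3 describes the main structure and Section 4 analyzes it. Section 5 proves the lower bound, Section 6 treats 2-sided queries in linear space, and Section 7 lists what remains open.

## 2 Preliminaries

Logarithms are binary. We use a RAM with $O(\log n)$-bit words, in which real coordinates can be stored and compared. We assume that $n$ exceeds a suitable constant, since otherwise binary search meets all our asymptotic bounds.

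**Comparison trees.** A comparison tree is a finite binary tree whose internal nodes test $q_i<a$ or $q_i\le a$, for arbitrary real constants $a$. It must return $|R(q)\cap S|$ for every $q\in\mathbb R^k$. We write $d_T(q)$ for the depth of the leaf reached by $q$. It is at least 1, because the answer is not constant. The leaf depths satisfy Kraft's inequality $\sum_\ell 2^{-d(\ell)}\le1$.

**Ranks.** The *rank* of a real number in coordinate $i$ is the number of distinct values of $\pi_i$ on $S$ that do not exceed it. The ranks form a set $Z_i=\{0,\dots,n_i\}$ with $n_i\le n$. Put $Z=\prod_i Z_i$, and let $z(q)\in Z$ be the vector of ranks of $q$. For $p\in S$, let $p_i$ be the rank of $\pi_i(p)$. The answer to $q$ is $F(z(q))$, where
$$F(z)=|\{p\in S:p_i\le z_i\text{ for all }i\}|.$$

A *box* $B\subseteq Z$ is a product of integer intervals, called its *sides*, and $|B|$ is its cardinality. It is *constant* if $F$ is constant on it. By monotonicity, this holds exactly when the same points are counted at its bottom and top corners.

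A *cut* $(i,c)$ tests whether $z_i<c$, which takes one comparison with $q_i$. A *rank tree* is a binary tree of cuts. Each node $v$ has a box $r(v)$, and the root has box $Z$. Whenever a construction produces a cut that does not split its box, we delete the cut and keep the nonempty branch. A rank tree is *complete* if all its leaf boxes are constant.

**Biased search trees.** We use the following classical fact.

**Lemma 1** (Gilbert and Moore [14]). *Given $r$ ordered items with positive weights $w_j$ of sum $w$, one can build in $O(r\log r)$ time a binary search tree that has these items as leaves, with item $j$ at depth at most $\log(w/w_j)+2$.*

Suppose that some boxes $B$ have positive weights $w(B)$ of sum at most 1. Give each element of $Z_i$ weight $1/|Z_i|$. For each $B$, add $w(B)$ to the least and to the greatest element of its $i$th side. The total is at most 3. Lemma 1 gives a search tree on $Z_i$ in which both extreme elements of the $i$th side of $B$ have depth at most $\log(1/w(B))+4$. We call these $k$ trees the *axis trees* of the weighted boxes.

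## 3 The Data Structure

The structure consists of a backup counting structure and a graph of boxes through which queries are routed. The graph has two useful properties: each query lies in only $n^{o(1)}$ of its boxes, and yet it contains a good imitation of any comparison tree. Optimizing trees over a restricted family of boxes is familiar from dyadic decision trees in statistics [9, 12].

We use the parameters
$$u=\lceil\log(n+1)\rceil,\quad J=\lceil\sqrt u\rceil,\quad L=2^J,\quad \lambda=\lceil u^{3/4}\rceil,\quad M=2^{3\lambda},$$
$$W=ku+2kJ+\lambda+2k+1=k\log n+O(\lambda).$$

### 3.1 The Backup Structure

Chazelle's structure [10] answers planar orthogonal range counting queries in $O(\log n)$ time, with $O(n)$ space and $O(n\log n)$ preprocessing. We build it on the ranks of $S$. It evaluates $F(z)$, and hence tests whether a box is constant, in $O(\log n)$ time without looking at $q$.

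### 3.2 The States

Let $G\subseteq\{0,\dots,2^u\}$ be a set of at most $2+2k(u+1)M$ *landmarks*, including $0$ and $2^u$. Its choice is described later.

The *scale* of an integer interval $[a,b)$ is the largest $e$ such that a multiple of $L^e$ lies strictly between $a$ and $b$. Singletons have scale 0. A cut $(i,c)$ that splits a box is *allowed* if $c\in G$, or if $c$ is a multiple of $L^e$, where $e$ is the scale of the $i$th side.

A pair $(B,t)$, consisting of a box and a depth, is *safe* if
$$t+\log|B|\le W-k.$$
If $B$ is constant, the pair is *terminal*. Otherwise its *actions* are to *stop*, or to make an allowed cut whose two children $(B_0,t+1)$ and $(B_1,t+1)$ are both safe. The *states* are the pairs that can be reached from the root $(Z,0)$ by such cuts.

**Lemma 2.** *There is a number $X=2^{O(\lambda)}$, independent of $G$, such that each state has at most $X$ actions and each $z\in Z$ lies in at most $X$ states.*

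*Proof.* An interval of scale $e$ has length at most $L^{e+1}$. Hence there are at most $1+k(|G|+L)$ actions.

Passing to a subinterval never increases the scale. By induction, if the $i$th side $[a,b)$ of a state has scale $e$, then each of $a,b$ is a landmark, a multiple of $L^e$, or $n_i+1$. Given $e$ and an element of the side, this leaves at most $|G|+L+1$ choices for each endpoint. There are at most $J$ scales and $W$ depths. So $z$ lies in at most $W\bigl(J(|G|+L+1)^2\bigr)^k$ states. ∎

### 3.3 The Query Algorithm

Only some states are stored. A stored terminal state holds its answer. Any other stored state holds a *current action*, with pointers to those children under this action that are stored.

A query starts at the root and follows the current cuts. There are two ways to finish.

1. It reaches a stored terminal state $(B,t)$ and returns the answer. We *charge* it $t$.
2. It reaches a state $(B,t)$ that is not stored, or whose current action is to stop. It finds $z(q)$ by binary search in each side of $B$ and calls the backup structure. We charge it $W$.

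The binary searches take at most $\log|B|+k$ comparisons. By safety, the number of comparisons is therefore at most the charge. The running time is at most a constant times the charge. Safety also lets us find $z(q)$ in the first case, when we want it, within $W$ comparisons in total.

A *plan* is a rank tree whose nodes are states and whose cuts are actions. A plan charges $z$ the depth of its leaf if that leaf is constant, and $W$ otherwise.

### 3.4 Training

Each state chooses its action by Hannan's perturbed-leader rule, as analyzed by Kalai and Vempala [16]. Put $\Delta=2^\lambda X^2W^3$. When a nonterminal state is first stored, each of its actions receives a counter, drawn independently and uniformly from $\{1,\dots,\Delta\}$. The current action is the one with the least counter, with ties broken in a fixed order.

To *train on* a vector $z$, do the following.

1. List the states containing $z$ by searching from the root. For each such state $v$, in order of decreasing depth, compute the charge $c(v)$ that $z$ would receive if its search started at $v$.
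2. Store those listed states that are not yet stored.
3. At each listed nonterminal state, add to each counter the *loss* of its action. The loss of stopping is $W$. The loss of a cut is the value $c(v')$ from Step 1, where $v'$ is the child containing $z$.
4. Refresh the current actions and pointers of the listed states.

Every predecessor of a newly stored state contains $z$, so no other pointer changes. With the stored states in a balanced dictionary, training takes $X^2\log^{O(1)}n$ time and additional space. This is at most $Y=2^{2\lambda}X^2$.

### 3.5 The Schedule, Time and Space

Put $N=\lfloor s/(MY)\rfloor$. A *round* consists of $Y$ consecutive queries, a *block* of $N$ rounds, and a *phase* of $M$ blocks. A phase thus has at most $s$ queries.

- At the start of a phase, set $G=\{0,2^u\}$.
- At the start of a block, discard all stored states.
- In each round, choose one position uniformly at random. At the end of the round, train on the rank vector of the query in that position.
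- In each block, independently choose one position uniformly at random, and let $z$ be the rank vector there. At the end of the block, add to $G$ the endpoints of all dyadic subintervals of $[0,2^u)$ that contain some $z_i$.

The landmarks are fixed during a block and obey the size bound of Section 3.2. Consecutive landmarks always bound a dyadic interval.

The space is $O(n+NY)=O(s)$, and the initial preprocessing takes $O(n\log n)$ time. Training, discarding states, updating $G$ and finding the ranks of the sampled queries together cost $O(1)$ amortized time and comparisons per query.

## 4 Analysis of the Data Structure

We first turn an arbitrary comparison tree into a rank tree, and then into a small plan. Finally we show that training does almost as well as any small plan. The trees and plans built in Sections 4.1–4.3 are used only in the analysis.

### 4.1 Balancing a Rank Tree

The next lemma limits how often a search switches coordinates by using multiway splits. The same device underlies the planar results in [1, 4].

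A *hierarchy* of height $j_0$ consists, for each $i$, of successively finer partitions of $Z_i$ into intervals called *cells*. The partitions are indexed by levels $0,\dots,j_0$. Level 0 has one cell and level $j_0$ consists of singletons. Each cell of level $j-1$ has at most $L_j$ children, where $L_1\le L_2\le\cdots$. A box is *$j$-aligned* if each of its sides is a union of cells of level $j$.

**Lemma 3.** *Fix a hierarchy. Let $P$ be a rank tree with nonnegative leaf weights $w(\ell)$ of sum at most 1. There is a rank tree $Q$, each of whose leaf boxes lies in a leaf box of $P$, with the following properties.*

*(a) If $z\in r(\ell)$, $w(\ell)>0$, and $r(\ell)$ is $j$-aligned with $j\ge1$, then*
$$d_Q(z)\le\log(1/w(\ell))+k\log(2jL_j)+2kj+1.$$

*(b) Every node $v$ of $Q$ satisfies $d(v)+\log|r(v)|\le\log|Z|+2kj_0+1$.*

*(c) Every cut of $Q$ is applied to a side contained in some cell, at a boundary between two children of that cell.*

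*Proof.* We build a multiway tree whose nodes are products of cells, starting from $Z$. If the current box lies in a leaf box of $P$, it becomes a leaf. Otherwise, take the lowest node of $P$ whose box contains it. The cut $(i,c)$ at that node splits the current box. We branch by replacing the $i$th cell with each of its children.

Consider the path of a vector $z\in r(\ell)$. Whenever a cell is replaced on this path, it is split by the cut at an ancestor of $\ell$. It is therefore not contained in the corresponding side of $r(\ell)$.

If $r(\ell)$ is $j$-aligned, it follows that only cells of level less than $j$ are replaced. So the path has at most $kj$ steps. Moreover, each side of the final box is a root cell, or a child of a cell that meets the side of $r(\ell)$ without lying in it. There are at most two such parent cells per level. Hence $r(\ell)$ contains at most $(2jL_j)^k$ leaves of the multiway tree.

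Divide $w(\ell)$ equally among these leaves, and add $|B|/|Z|$ to the weight of every leaf $B$. All weights are now positive and their sum is at most 2. Give each internal node the total weight of its leaves, and implement each branching by Lemma 1. This defines $Q$, and (c) holds.

The logarithms telescope along a path. A leaf of weight $w'$ reached in $g$ multiway steps thus has depth at most $\log(2/w')+2g$ in $Q$. This proves (a). It also gives $|r(v)|\le 2^{2kj_0+1}|Z|\,2^{-d(v)}$ for every leaf $v$. Summing over the leaves below any node, and using Kraft's inequality, proves (b). ∎

**Lemma 4.** *For $P$ and $w$ as above, there is a rank tree refining the leaf boxes of $P$ in which, whenever $w(\ell)>0$, every $z\in r(\ell)$ has depth at most $t+O(\sqrt t+1)$, where $t=\log(1/w(\ell))$.*

*Proof.* Take the axis trees of the leaf boxes of positive weight. Let the cells of level $j$ be the nodes at depth $j^2$, together with all shallower leaves. We may take $L_j=2^{2j-1}$. The box $r(\ell)$ is $\lceil\sqrt{t+4}\,\rceil$-aligned, because at that level the extreme elements of its sides are singleton cells. Apply Lemma 3(a). ∎

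### 4.2 Passing to Ranks

A comparison tree can distinguish queries with the same ranks, and can use this information to choose its later tests. We therefore cannot simply round its thresholds. The following lemma shows that, in the plane, the extra information is worth only a lower-order term.

**Lemma 5.** *For every comparison tree $T^*$ there is a complete rank tree $T'$ such that every query $q$ satisfies*
$$d_{T'}(z(q))\le d_{T^*}(q)+O\bigl(\sqrt{d_{T^*}(q)}\bigr).$$

*Proof.* For each leaf $\ell$ of $T^*$ reached by some query, let $B_\ell$ be the bounding box of the rank vectors of the queries reaching $\ell$. The region of $\ell$ in $\mathbb R^k$ is a product of intervals, so its image under $z(\cdot)$ is a constant box containing $B_\ell$. Thus $B_\ell$ is constant. Let $A_1,\dots,A_k$ be the axis trees of the boxes $B_\ell$, with weights $2^{-d(\ell)}$.

We construct a complete rank tree $P$, possibly very deep, in which the queries reaching $\ell$ occupy only $O(d(\ell)^3)$ leaves.

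*Construction.* Replace each test of $q_i$ against $a$ by two cuts that separate the cases $z_i<g$, $z_i=g$ and $z_i>g$, where $g$ is the rank of $a$. In the two outer cases the outcome of the original test is known, and we continue in the appropriate subtree. A box that arrives at a leaf of $T^*$ in this way is constant. We call the box obtained in the case $z_i=g$ a *middle box*, and finish it as follows.

By symmetry assume $\pi_i=\pm y$. At most one coordinate of type $\pm y$ still varies in the middle box. Call it $z_b$; if there is none, omit the cuts on $z_b$ below. A point of $S$ is *active* for $z$ if it satisfies the constraints of $z$ of type $\pm y$. For a coordinate $e$ of type $\pm x$, an interval $I\subseteq Z_e$ is *clear* if no active point $p$ has
$$\min I<p_e\le\max I.$$
The active set grows with $z_b$, so one cut on $z_b$ decides whether $I$ is clear. Singletons are clear, as are subintervals of clear intervals.

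For each of the at most two coordinates $e$ of type $\pm x$, descend $A_e$. At each node, test whether its interval is clear. If so, end the descent; if not, make the node's cut. After the descents, $F$ depends only on $z_b$ in the current box. Cut $z_b$ exactly where $F$ changes. This completes $P$.

*Counting leaves.* Consider a query that reaches $\ell$ in $T^*$ and enters a given middle box. Let $I$ be the side of $B_\ell$ in a coordinate $e$ of type $\pm x$. We claim that $I$ is clear for this query.

Suppose an active point $p$ has $\min I<p_e\le\max I$. At the top corner of $B_\ell$, it satisfies constraint $e$ and all constraints of type $\pm y$. If there is an opposite coordinate $e'$, with $\pi_{e'}=-\pi_e$, take a query $q'$ reaching $\ell$ with $z_e(q')=\min I$. Then
$$\pi_{e'}(p)=-\pi_e(p)<-q'_e\le q'_{e'},$$
where the last inequality holds because $R(q')\ne\emptyset$. So $p$ also satisfies constraint $e'$ at the top corner. Hence $p$ is counted at the top corner of $B_\ell$ and not at the bottom corner. This contradiction proves the claim.

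The descent in $A_e$ therefore ends at the root, or at a child of a node that meets $I$ without lying in $I$. Such a node is an ancestor of $\min I$ or $\max I$, so there are $O(d(\ell))$ places where the descent can end. The places where the descents end determine the current box. Within it, all queries reaching $\ell$ go to one leaf, because they have the same answer and $F$ is monotone in $z_b$.

The queries reaching $\ell$ thus occupy $O(d(\ell)^2)$ leaves in each middle box. They enter at most $d(\ell)$ middle boxes, one for each ancestor of $\ell$. Those that enter none share a single leaf. The total is $O(d(\ell)^3)$.

*Balancing.* For each $\ell$, spread the weight $2^{-d(\ell)}$ equally over the leaves of $P$ that its queries occupy. The total weight is at most 1. A query of depth $d$ in $T^*$ reaches a leaf of $P$ of weight $\Omega(2^{-d}/d^3)$. Lemma 4 finishes the proof. ∎

### 4.3 A Small Plan

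Fix a complete rank tree $T'$. Its *top cuts* are the fewer than $2^\lambda$ cuts at depth less than $\lambda$. For an integer $c$, let $c^-\le c\le c^+$ be the nearest landmarks, both equal to $c$ if $c\in G$. A vector $z$ is *ambiguous* if $c^-\le z_i<c^+$ for some top cut $(i,c)$.

**Lemma 6.** *For every $G$ and every integer $h\ge\lambda$, there is a plan with at most $K=2^{h+O(J)}$ nodes that charges each unambiguous $z$ at most $\psi(d_{T'}(z))$. Here, for an absolute constant $C$,*
$$\psi(d)=\begin{cases}d+Cd^{2/3}&\text{if }d\le h,\\ W&\text{if }d>h.\end{cases}$$

*Proof.* Copy $T'$ down to depth $\lambda$, replacing each cut $(i,c)$ by $(i,c^-)$. An unambiguous vector follows its original path.

Let $v$ be a node of $T'$ at which this copy ends. For each coordinate $i$, take the strongest constraint $z_i\ge c$ on the path to $v$, if there is one, and test $z_i\ge c^+$. Make each failing branch a leaf. After these at most $k$ cuts, the remaining box $B_v$ lies in the box $r(v)$ of $T'$ and contains all unambiguous vectors of $r(v)$. So far all cuts are at landmarks. All nodes have depth at most $\lambda+k$, so they are safe.

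If $v$ is a leaf of $T'$, then $B_v$ is constant. Otherwise, regard the subtree below $v$ as a rank tree on all of $Z$, and give its leaves of depth $t$ weight $2^{-t}$. Apply Lemma 3 with the hierarchy whose cells of level $j$ are the nonempty sets
$$[aL^{J-j},(a+1)L^{J-j})\cap Z_i,\qquad a\in\mathbb Z,\quad 0\le j\le J.$$
Restrict the resulting tree to $B_v$ and attach it there. Its leaves lie in leaves of $T'$, so they are constant.

By Lemma 3(c), each surviving cut is at a multiple of some $L^e$, in a side that has no multiple of $L^{e+1}$ strictly between its endpoints. That side has scale $e$, so the cut is allowed. By Lemma 3(b), each attached node $(B,t)$ satisfies
$$t+\log|B|\le\lambda+k+ku+2kJ+1=W-k,$$
so it is safe.

Let $z$ be unambiguous, with $d=d_{T'}(z)$. If $d\le\lambda$, it reaches a constant leaf at depth at most $d+k$. If $d>\lambda$, then by Lemma 3(a) it reaches one at depth at most
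$$\lambda+k+(d-\lambda)+O(J)=d+O(J).$$
Since $J=O(\lambda^{2/3})$, both bounds are at most $d+Cd^{2/3}$.

Truncate the tree at a depth $h+O(J)$ large enough to preserve these leaves for $d\le h$. Then delete the descendants of all constant nodes, which increases no charge. The result is the required plan. ∎

From now on, $h$ is the largest integer for which $K\Delta\le2^{-\lambda}N$. Since $M$, $Y$ and $\Delta$ are all $2^{O(\lambda)}$, we have $h=\log s-O(\lambda)$. For $d>h$ it follows that
$$W=\rho\log s+O(\lambda)\le\rho d+O(\lambda)=\rho d+O(d^{3/4}).$$
If $T'$ is obtained from $T^*$ by Lemma 5, every query therefore satisfies
$$\psi\bigl(d_{T'}(z(q))\bigr)\le\rho\,d_{T^*}(q)+O\bigl(d_{T^*}(q)^{3/4}\bigr).\tag{1}$$
If $d_{T^*}(q)\le\log s-C'\log^{3/4}n$, for a suitable constant $C'$, then $d_{T'}(z(q))\le h$. In that case (1) holds with 1 in place of $\rho$.

### 4.4 The Cost of Learning

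We bound the regret at each state and add these bounds along a plan, in the manner of counterfactual regret minimization [18]. See [17] for another approach to learning the solution of a dynamic program online.

**Lemma 7.** *Fix $G$, a plan $\Pi$ with at most $K$ nodes, and vectors $z^1,\dots,z^N$. Start with no stored states and train on these vectors in order. Charge each $z^\tau$ according to the structure just before it is trained on $z^\tau$. The expected total charge exceeds the total charge under $\Pi$ by at most $4\cdot2^{-\lambda}N$.*

*Proof.* Imagine that all initial counters are drawn in advance. For a state $v$, let $N_v$ be the number of training vectors in $v$. Let $\Phi(v)$ be the expected sum of the values $c(v)$ computed for those vectors.

Suppose $v$ is nonterminal. Its losses lie in $[0,W]$ and depend only on the training vectors and on the initial counters of deeper states. Condition on those counters.

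Consider the fictitious rule that, on each visit, uses the action whose counter is least *after* the update. Treat the initial counters as the losses of an extra first visit. By induction on the number of visits, the total loss of this rule is at most the least final counter. Its loss on the real visits thus exceeds that of any fixed action by at most $\Delta$.

The current action differs from the fictitious one only if two counters are within $W$ of each other before the update. On any one visit this has probability at most
$$\binom X2\frac{2W+1}{\Delta}\le\frac{2X^2W}{\Delta},$$
and it costs at most $W$. The first visit, when $v$ is not yet stored, costs at most $W$ more. So $\Phi(v)$ exceeds the expected total loss of any fixed action by at most
$$\varepsilon_v=\Delta+W+2N_vX^2W^2/\Delta.$$

At an internal node $v$ of $\Pi$ with children $v_0,v_1$, this gives $\Phi(v)\le\Phi(v_0)+\Phi(v_1)+\varepsilon_v$. At a nonterminal leaf it gives $\Phi(v)\le N_vW+\varepsilon_v$. At a terminal leaf of depth $t$ we have $\Phi(v)\le N_vt+W$ directly.

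Add these inequalities over $\Pi$. A path has at most $W$ nodes, so $\sum_vN_v\le NW$. The total excess is at most $2K\Delta+2NX^2W^3/\Delta\le4\cdot2^{-\lambda}N$. ∎

### 4.5 The Main Theorems

**Theorem 1.** *Let $n\le s\le n^k$ and $\rho=k\log n/\log s$. The structure of Section 3 uses $O(s)$ space. Fix any sequence of $m$ queries and any comparison tree $T^*$, and let $\mu$ be the average depth of these queries in $T^*$. In expectation, the structure answers the sequence online with at most*
$$m\bigl(\rho\mu+O(\mu^{3/4})\bigr)+O(s)$$
*comparisons and in $O(n\log n+s+m\mu)$ time, including preprocessing. No query uses more than $k\log n+O(\log^{3/4}n)$ comparisons.*

*If every query has depth at most $\log s-C'\log^{3/4}n$ in $T^*$, then $\rho$ may be replaced by 1.*

*Proof.* By Section 3, it suffices to bound the expected total charge. Take $T'$ from Lemma 5.

Consider a complete block. Condition on its landmarks, which depend only on earlier blocks, and let $\Pi$ be the plan of Lemma 6. During a round the structure is fixed and independent of the position sampled in that round. The expected charge of the round is therefore $Y$ times the expected charge of its sample. The same is true of the charges under $\Pi$. Apply Lemma 7 for each outcome of the sampling, and average. The expected charge of the block is at most
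$$\sum_{q\text{ in the block}}\psi\bigl(d_{T'}(z(q))\bigr)+W\cdot\#\{\text{ambiguous queries in the block}\}+4\cdot2^{-\lambda}NY.$$

Next we count the ambiguous queries in the complete blocks of one phase. Fix a top cut $(i,c)$. If it makes $a$ queries of a block ambiguous, the landmark sample is one of them with probability $a/(NY)$. When that happens, the midpoint of the dyadic interval $[c^-,c^+)$ becomes a landmark. This can happen at most $u$ times in a phase before $c$ is itself a landmark. So the cut makes at most $uNY$ queries of the phase ambiguous, in expectation.

Summing over the top cuts, ambiguity contributes at most $2^\lambda uNYW\le MNY$ per phase. As a phase has $MNY\le s$ queries, this is at most $m+s$ overall. A final incomplete block is charged at most $NYW\le s$.

The expected total charge is thus at most $\sum_q\psi(d_{T'}(z(q)))+O(m+s)$. Now apply (1), the concavity of $d^{3/4}$, and $\mu\ge1$. ∎

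For the static version we assume, as in [13], that the probability of a box of queries can be found in constant time. Arithmetic on these probabilities has unit cost during preprocessing.

**Theorem 2.** *Given $S$, $D$ and $n\le s\le n^k$, one can deterministically build, in $O(n\log n+s)$ time, a static structure of size $O(s)$ with the following property. For every comparison tree $T^*$, with $\mu=\mu_D(T^*)$, a query drawn from $D$ takes $O(\mu)$ expected time and at most $\rho\mu+O(\mu^{3/4})$ expected comparisons. Every query takes $O(\log n)$ time and at most $k\log n+O(\log^{3/4}n)$ comparisons.*

*Proof.* For each $i$ and each $j\in\{1,\dots,M\}$, find by binary search the least rank $a$ with $\Pr(z_i\le a)\ge j/M$. Make $a$ and $a+1$ landmarks. An interval of length at least 2 between consecutive landmarks contains no such $a$, so it has probability at most $1/M$ in each coordinate. Hence, for any $T'$, a query is ambiguous with probability at most $2^\lambda/M\le1/W$.

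Call a state *heavy* if its box has probability at least $1/N$. By Lemma 2, the probabilities of all states sum to at most $X$. So there are at most $XN$ heavy states, and they can be listed by searching from the root.

We compute the plan of least expected charge among those that cut only at heavy states. The value of a terminal state $(B,t)$ is $t\Pr(B)$. The value of any other state is $W\Pr(B)$, except that a heavy state may instead take the sum of the values of its two children under one of its cuts. Minimizing in order of decreasing depth takes $NX^2\log^{O(1)}n=O(s)$ time and space. We store the states of the best plan.

Now take the plan of Lemma 6 and delete the descendants of its non-heavy nodes. This increases its expected charge by at most $KW/N\le1$. The computed plan is at least as good, so its expected charge is at most $\mathrm E\,\psi(d_{T'}(z(q)))+2$. Inequality (1) and concavity finish the proof. ∎

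## 5 The Lower Bound

We allow any program, randomized or not, and give it the coordinates of $S$ and their negatives for free. Its memory holds $O(s\log n)$ bits and $O(s)$ real keys, all of which may depend on $D$ in any way. Reals can only be copied and compared. Each comparison that involves the current query is a binary test of one of its coordinates against a key or a free value. All other computation is free. For each reachable memory state and each outcome of the random choices, the query algorithm must be a correct comparison tree. The structures in this paper fit this model.

**Theorem 3.** *For every $n$ there is a set $S$ of $n$ points with the following property. For every $n\le s\le n^k$ and every program as above, there are a distribution $D$ and a comparison tree $T^*$ with*
$$\mu_D(T^*)\le\log s+\log\log n+O(1),$$
*while the program, from every reachable memory state, makes at least*
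$$k\log n-O(1)\ \ge\ \rho\,\mu_D(T^*)-O(\log\log n)$$
*expected comparisons on a query drawn from $D$. The ratio of the two costs is at least $\rho-o(1)$.*

*Proof.* Let $\nu=\lfloor n/k\rfloor$, and let $e_i$ be the axis-parallel unit vector with $\pi_i(e_i)=1$. The set $S$ contains the points $je_i$ for $1\le j\le\nu$ and $1\le i\le k$. Any remaining points are placed at $(\nu+1)e_1,(\nu+2)e_1,\dots$.

On the grid $\Gamma=\{1,\dots,\nu\}^k$, the answer to $q$ is $q_1+\dots+q_k$. If two distinct grid queries reached the same leaf of a comparison tree, so would their coordinatewise minimum and maximum. Those have different answers. Hence distinct grid queries reach distinct leaves.

Fix a memory state and let $f(q)$ be the expected number of comparisons on $q$. Kraft's inequality and convexity give
$$\sum_{q\in\Gamma}2^{-f(q)}\le1.\tag{2}$$
The restriction of $f$ to $\Gamma$ is determined by the stored bits and by the order of the keys relative to one another and to the integers in $[-n,n]$. So there are at most $2^b$ such restrictions, for an integer $b=O(s\log n)$.

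Draw $r=b+1$ independent uniform queries $q^1,\dots,q^r$ from $\Gamma$. For each $f$, inequality (2) gives
$$\mathrm E\prod_{j=1}^r\nu^k2^{-f(q^j)}\le1.$$
By Markov's inequality, the product is at least $2^r$ with probability at most $2^{-r}$. By the union bound, there is a sample for which it is less than $2^r$ for all $f$ at once. Let $D$ be the empirical distribution of this sample. Taking logarithms shows that every memory state has expected cost greater than $k\log\nu-1$ under $D$.

The tree $T^*$ first searches among the values of $q_1$ in the support of $D$, using Lemma 1 with their probabilities as weights. It then searches among the values of $q_2$ with their conditional probabilities, and so on. This brings each support point to its own leaf within $\log r+2k$ comparisons. Another $2k$ comparisons verify that the query has the ranks of that point. If verification fails, the tree finds all ranks by binary search. Thus $T^*$ is correct everywhere, and $\mu_D(T^*)\le\log r+4k$. ∎

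The bound holds for all memory states simultaneously. It therefore also applies to every query of a self-adjusting structure that is fed independent samples from $D$, however long the structure has been learning.

## 6 Two-Sided Queries in Linear Space

In the setting of [13], a much simpler structure attains the optimal factor with a constant additive term. It searches the two marginals separately, as Arya et al. [3] do for point location. The summation in its analysis follows [2].

**Theorem 4.** *For $k=2$, given $S$ and the two marginals of $D$, one can build in $O(n\log n)$ time a structure of size $O(n)$ that uses at most $2\mu_D(T^*)+16$ expected comparisons and $O(\mu_D(T^*))$ expected time per query, for every comparison tree $T^*$.*

*Proof.* For $i=1,2$, apply Lemma 1 to $Z_i$, giving the rank $a$ weight $\Pr(z_i=a)+1/|Z_i|$. The resulting trees have height $O(\log n)$. By Kraft's inequality, a node at depth $j$ has probability at most $8\cdot2^{-j}$.

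In one step, a query descends one level in each tree, staying put at a leaf. It stops as soon as the product $I_1\times I_2$ of its two intervals is constant. The product is nonconstant exactly when, for some $i$, some $p\in S$ satisfies
$$\min I_i<p_i\le\max I_i\quad\text{and}\quad p_{3-i}\le\max I_{3-i}.$$
Each node stores the least $p_{3-i}$ among the points satisfying the first condition. The test then takes constant time and does not involve $q$.

We precompute the answers for the $O(n)$ pairs of nodes reachable in at most $\frac12\log n$ steps. A query that stops later calls the backup structure on a corner of its box. In both cases the time is proportional to the number of steps. The space and preprocessing bounds follow.

Let $\ell$ be a leaf of $T^*$ with probability $w_\ell>0$, and let $B_\ell$ be its constant box from the proof of Lemma 5. Suppose a query reaching $\ell$ has not stopped after $j$ steps. Then one of its intervals is a node at depth $j$ that contains an extreme element of the corresponding side of $B_\ell$. There are at most four such nodes. The expected number of steps is therefore at most
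$$\sum_\ell\sum_{j\ge0}\min\{w_\ell,\,32\cdot2^{-j}\}\le\sum_\ell w_\ell\bigl(\log(1/w_\ell)+8\bigr)\le\mu_D(T^*)+8.$$
The last inequality is Shannon's bound on the expected depth of a binary tree. Each step makes at most two comparisons. ∎

## 7 Summary, Discussion, and Conclusions

For planar $k$-sided range counting in $O(s)$ space, the optimal leading factor against comparison trees is $k\log n/\log s$ throughout the range $n\le s\le n^k$. The factor is the same whether the queries follow a known distribution or form an arbitrary sequence revealed online.

Theorems 1 and 2 use planarity only in Lemma 5 and in the backup structure. In any fixed dimension, orthogonal range counting can be done in $O(\log n)$ time with $O(n^{1+\epsilon})$ space and preprocessing [6]. Both theorems therefore extend to fixed dimension for $s\ge n^{1+\epsilon}$, provided the competing tree is a rank tree. The proof of Theorem 3 carries over unchanged, and its tree $T^*$ can be taken to be a rank tree.

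**Open Problem 1.** Can the term $O(\mu^{3/4})$ in Theorems 1 and 2 be reduced to $O(1)$ for all $k$ and $s$?

**Open Problem 2.** In three or more dimensions, can thresholds that fall between the coordinates of $S$ improve the leading term of an optimal comparison tree?
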